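\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hH}{\widehat H}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\begin{abstract}
We consider the $P(\phi)_2$ quantum field in two-dimensional Minkowski space and its Feynman integral, defined by oscillatory integrals of $e^{iS}$, where $S$ is the standard lattice action in real time. The time step may be comparable to the lattice spacing. We prove that these integrals converge in the continuum limit, at every coupling, with an error bound which is polynomial in the volume and in the time. At weak coupling all cutoffs are removed in a single limit, and the normalized integrals tend to the time-ordered vacuum expectation values of the interacting Wightman theory. The proof rests on $L^p$ estimates for states of low energy.
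\end{abstract}

\title[Feynman path integrals for quantum fields]{Convergence of Feynman path integrals for an interacting relativistic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Feynman's rule \cite{feynman} gives each history of a system the weight $e^{iS}$, where $S$ is its action. These weights do not define a measure \cite{cameron}, and the original way to give them a meaning is to slice time and pass to the limit in finite-dimensional oscillatory integrals. For particles this procedure is well understood. Nelson \cite{nelson64} derived strong convergence from Trotter's formula. Fujiwara \cite{fujiwara} and Yajima \cite{yajima} proved convergence in operator norm. Nicola \cite{nicola} obtained sharp $L^p$ estimates with loss of derivatives on arbitrarily long time intervals, and Nicola and Trapasso \cite{nt} proved pointwise convergence of kernels for a class of non-smooth potentials.

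The main use of the rule, however, is in relativistic field theory. There it takes the form
\begin{equation}\label{formal}
\langle\Omega,\mathrm{T}\,F(\phi)\,\Omega\rangle=\frac{\int F(\varphi)\,e^{iS(\varphi)}\,\cD\varphi}{\int e^{iS(\varphi)}\,\cD\varphi},
\end{equation}
where $\Omega$ is the interacting vacuum and $\mathrm T$ denotes time ordering. The purpose of this paper is to prove \eqref{formal} for the $P(\phi)_2$ models, with the right-hand side defined by Feynman's procedure.

Constructive field theory avoids \eqref{formal}. It works in imaginary time, where lattice approximations are known to converge \cite{grs}, and returns to real time after the continuum limit \cite{gjs,gj,simon}. The rigorous real-time integrals for interacting fields in \cite{ahm,ichinose} keep an ultraviolet cutoff. Trotter's formula holds for the $P(\phi)_2$ Hamiltonian \cite{shk}, but it slices time only and yields no finite-dimensional integral. For the sine-Gordon model there is a real-time construction by a convergent perturbation series \cite{br}; for polynomial interactions that series diverges. Continuum limits of real-time lattice theories have been proved for free fields \cite{mmst,su}, and studied perturbatively for interacting ones in connection with quantum simulation \cite{jlp,fs}. We know of no earlier proof that the Minkowski lattice integral of an interacting relativistic field converges. We set $\hbar=1$ and make the following hypothesis.

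\medskip
{\bf Assumption (A)} {\it The mass $m$ is positive. $P$ is a real polynomial of even degree $p\ge4$, with positive leading coefficient and $P(0)=0$. The lattice spacing $a$ is small, $a^{-1}\in\mathbb N$, and the time step satisfies $0<\tau\le\kappa a$ for a fixed $\kappa<1$.}
\medskip

For $|k|\le\pi/a$ define
\begin{equation}\label{disp}
\hat\omega^2=m^2+\frac4{a^2}\sin^2\frac{ak}2,\qquad
\omega_a=\frac2\tau\arcsin\frac{\tau\hat\omega}2,\qquad
c_a=\frac{\tau}{2\sin\tau\omega_a}.
\end{equation}
By Assumption (A), $\tau\hat\omega/2$ stays below a constant smaller than $1$. For a real field $\varphi$ on $\tau\Z\times a\Z$ and a compactly supported coupling function $g$, the action is
\[
S_g(\varphi)=\tau a\sum_{t,x}\Big(\frac12(\partial_t\varphi)^2-\frac12(\partial_x\varphi)^2-\frac{m^2}2\varphi^2-g(t,x)\,\wick{P(\varphi)}\Big).
\]
The derivatives are forward differences, and $\wick{P}=\exp(-\frac12C_a\,d^2/dy^2)P$ with $C_a=\frac1{2\pi}\int_{-\pi/a}^{\pi/a}c_a\,dk$. This is the usual counterterm, which diverges like $\log(1/a)$.

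Fix real functions $f_1,\dots,f_N\in C_c^\infty(\R)$ and times $t_1\le\dots\le t_N$. With $[t]=\tau\lfloor t/\tau\rfloor$, put
\[
F(\varphi)=\exp\Big(i\sum_{j=1}^N a\sum_x f_j(x)\varphi([t_j],x)\Big).
\]
The Feynman integral on the lattice is the oscillatory integral
\begin{equation}\label{def}
\int Fe^{iS_g}\,\cD\varphi=\lim_{\theta\to0}\,\lim_{\epsilon\downarrow0}\,\lim_{R\uparrow\tau\Z\times a\Z}
\frac{\int_{\R^R}\chi_\theta(\varphi)F(\varphi)\,e^{iS_g(\varphi)-\frac\epsilon2\tau a\sum\varphi^2}\,d\varphi}{\int_{\R^R}e^{iS_0(\varphi)-\frac\epsilon2\tau a\sum\varphi^2}\,d\varphi}.
\end{equation}
Here $R$ is a finite box outside which $\varphi=0$, and $\epsilon$ is Feynman's prescription $m^2\to m^2-i\epsilon$. The cutoff is $\chi_\theta=\prod\chi(\theta\varphi(t,x))$, with $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$; the product runs over the finitely many sites on which $F$ and the interaction depend. We shall see that the limits exist and do not depend on $\chi$.

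To switch the interaction on and off, fix $h\in C_c^\infty(\R)$ with $0\le h\le1$ and $h=1$ near $0$. For a positive integer $\ell$ let
\begin{equation}\label{g}
g_{a,\ell}(t,x)=h(a^{1/10}t)\,\mathbf 1_{[-\ell,\ell)}(x),\qquad
\mathcal I_{a,\ell}=\frac{\int Fe^{iS_{g_{a,\ell}}}\,\cD\varphi}{\int e^{iS_{g_{a,\ell}}}\,\cD\varphi}.
\end{equation}

\begin{theorem}\label{main}
Suppose Assumption {\rm(A)} holds with $P=\lambda P_0$, where $\lambda>0$ is small, depending on $P_0$ and $m$. Let $\phi$ and $\Omega$ be the field and the vacuum of the $P(\phi)_2$ Wightman theory of Glimm, Jaffe and Spencer. There is $\alpha>0$, depending only on $p$, such that if $a\to0$ and $\ell\to\infty$ with $\ell\le a^{-\alpha}$, then
\[
\mathcal I_{a,\ell}\longrightarrow\big\langle\Omega,\,e^{i\phi(t_N,f_N)}\cdots e^{i\phi(t_1,f_1)}\,\Omega\big\rangle .
\]
\end{theorem}

This is \eqref{formal} for the generating functional of the time-ordered Green functions. The limit theory has no cutoff, is Poincar\'e invariant \cite{gjs}, and in the $\phi^4$ case has nontrivial scattering \cite{eef}.

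Theorem \ref{main} comes from error estimates which hold at every coupling. Let $H=H_0+V$ be the continuum Hamiltonian on Fock space, with $V=\int_{-\ell}^\ell\wick{P(\phi(x))}\,dx$, and write $\phi(t,f)=e^{itH}\phi(f)e^{-itH}$. For $0\le s\le1$ let $\Omega_s$ be the ground state of $H_0+sV$, so that $\Omega_0$ is the free vacuum. Let $\gamma$ be the infimum over $s$ of the spectral gaps above these ground states, or $1$ if that is smaller. We shall see that $\gamma>0$.

\begin{theorem}\label{rate}
Suppose Assumption {\rm(A)} holds, and put $\mathcal F=e^{i\phi(t_N,f_N)}\cdots e^{i\phi(t_1,f_1)}$. There are $q\geq1$, depending only on $p$, and $C>0$, independent of $a,\tau,\ell,T$, with the following properties.
\begin{itemize}
\item[a)] If $t_1\ge0$, $T\ge\max(1,t_N)$ and $g=\mathbf 1_{(0,T]\times[-\ell,\ell)}$, then
\[
\Big|\int Fe^{iS_g}\,\cD\varphi-\langle\Omega_0,e^{-iTH}\mathcal F\,\Omega_0\rangle\Big|\le C\,T\,\ell^q a^{1/q}.
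\]
\item[b)] Whenever the right-hand side is at most $1$,
\[
\big|\mathcal I_{a,\ell}-\langle\Omega_1,\mathcal F\,\Omega_1\rangle\big|\le C\,(\ell/\gamma)^q a^{1/q}.
\]
\end{itemize}
\end{theorem}

Part b) is a non-perturbative lattice form of the Gell-Mann--Low formula \cite{gml}. Together with Proposition \ref{wickrot}, it extends Theorem \ref{main} to any coupling: one takes any sequence of volumes along which the Euclidean theory converges, and lets $a\to0$ fast enough that $(\ell/\gamma)^qa^{1/q}\to0$.

The proof faces two obstacles. When $\tau$ is comparable to $a$, the highest lattice frequencies are of order $1/\tau$, so one time step is not a small perturbation of the lattice Hamiltonian flow. Moreover, the discrete evolution conserves no energy, and its moments blow up: in Section 7 we show that already the second moment of the field tends to infinity as $a\to0$.

For this reason we use no property of the discrete evolution except unitarity, in the spirit of Chernoff \cite{chernoff}, and place all the estimates on the continuum side. As in \cite{nicola}, we look for a function space in which the errors can be measured with a controlled loss. Here it is an $L^r$ space over the Gaussian measure, with $r$ slightly larger than $2$. A state of energy at most $\Lambda$ is bounded in $L^{2+c/\Lambda}$, and this controls every polynomial in the field by a power of $\Lambda$. The bound plays the role of Rosen's higher order estimates \cite{rosen}, and it keeps track of the volume.

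Section 2 collects the known facts we use. Section 3 expresses \eqref{def} through unitary operators and compares the lattice data with the continuum data. Section 4 contains the $L^p$ analysis, and Section 5 the proofs of the two theorems. Section 6 treats higher dimensions, under a stronger condition on the time step. Section 7 discusses sharpness.

\section{The continuum field: known results}

We refer to \cite{simon,gj} for this material. Let $\mathrm w$ be white noise on $\R$. We identify Fock space with the space $L^2$ of square integrable functions of $\mathrm w$, and write $\|\cdot\|_r$ for the $L^r$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\E$ for expectation. With $\omega(k)=(m^2+k^2)^{1/2}$ acting as a Fourier multiplier,
\[
\phi(f)=\mathrm w\big((2\omega)^{-1/2}f\big),\qquad H_0=d\Gamma(\omega),\qquad\Omega_0=1 .
\]
A \emph{polynomial of degree $\le n$} is an element of the sum of the Wiener chaoses of order at most $n$. The first two facts below hold for any Gaussian space and any $\omega\ge m$.

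\smallskip
(F1) \emph{Hypercontractivity} \cite{nelson73}. The operators $e^{-uH_0}$ are the transition semigroup of a stationary Gaussian Markov process $X_u$, and
\[
\E|G_1(X_0)G_2(X_u)|\le\|G_1\|_\rho\|G_2\|_\rho,\qquad\rho=1+e^{-mu}.
\]
If $W$ is a polynomial of degree $\le n$ and $r\ge2$, then $\|W\|_r\le(r-1)^{n/2}\|W\|$.

\smallskip
(F2) \emph{The Hamiltonian} \cite{shk,simon}. Let $V$ be a real polynomial with $e^{-V}\in L^r$ for all $r<\infty$. Then $H_0+V$ is essentially self-adjoint on $D(H_0)\cap D(V)$ and bounded below, and
\[
\langle G_2,e^{-u(H_0+V)}G_1\rangle=\E\big[\overline{G_2(X_u)}\,G_1(X_0)\,e^{-\int_0^uV(X_v)dv}\big].
\]

(F3) \emph{The $P(\phi)_2$ interaction} \cite[Chapter V]{simon}, \cite{gj2,shk}. The probability that $\int_0^1\wick{P(\phi(x))}\,dx\le-y$ is at most $Ce^{-y^2}$ for $y\ge0$; this is a weak form of Nelson's estimate. For every $\ell$ and $s\ge0$, the bottom of the spectrum of $H_0+sV$ is a simple isolated eigenvalue with a positive eigenfunction.

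\smallskip
(F4) \emph{Weak coupling} \cite{gjs}, \cite[Chapter 18]{gj}. Let $P=\lambda P_0$ and $0\le\lambda\le\lambda_0(P_0,m)$. The spectral gap of $H_0+V$ is bounded below by a positive constant, uniformly in $\ell$ and $\lambda$. As $\ell\to\infty$, the Euclidean measures $\nu_\ell$ of the ground state processes converge weakly to a measure satisfying the Osterwalder--Schrader axioms. This measure defines the Wightman theory in Theorem \ref{main}.

\smallskip
We also need a standard consequence of the canonical commutation relations. Let $\hH=H-\inf\operatorname{spec}H$. For real $f$ with $\omega^{1/2}f\in L^2$,
\begin{equation}\label{weyl}
\|\hH^{1/2}e^{i\phi(f)}\Psi\|\le\|\hH^{1/2}\Psi\|+2^{-1/2}\|f\|_{L^2}\|\Psi\|.
\end{equation}
Indeed, $e^{iy\phi(f)}$ preserves $D(H_0)\cap D(V)$, and on this core
\[
e^{-iy\phi(f)}He^{iy\phi(f)}=H+y\,\pi(f)+\tfrac12y^2\|f\|_{L^2}^2,
\]
where $\pi$ is the conjugate field. So $y\mapsto\|\hH^{1/2}e^{iy\phi(f)}\Psi\|^2$ is a nonnegative quadratic polynomial with leading coefficient $\frac12\|f\|^2_{L^2}\|\Psi\|^2$. Its square root is Lipschitz, with constant the square root of that coefficient. This gives \eqref{weyl} on the core, hence on $D(\hH^{1/2})$.

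\section{The lattice integral}

\subsection{Operator form}
We realize the lattice field on the Fock space of Section 2. For $x\in a\Z$ set
\[
\phi_a(x)=\mathrm w(u_x),\qquad u_x(y)=\frac1{2\pi}\int_{-\pi/a}^{\pi/a}c_a(k)^{1/2}e^{ik(y-x)}\,dk .
\]
Then $\E\,\phi_a(x)^2=C_a$. Extend $\omega_a$ by $\omega_a=\omega$ for $|k|>\pi/a$, and put
\[
H_a=d\Gamma(\omega_a),\qquad
V_a=a\sum_{-\ell\le x<\ell}\wick{P(\phi_a(x))},\qquad
\phi_a(f)=a\sum_xf(x)\phi_a(x).
\]

\begin{proposition}\label{oper}
Let $g(t,x)=s(t)\mathbf 1_{[-\ell,\ell)}(x)$, with $s$ real and compactly supported. The limits in \eqref{def} exist, and
\[
\int Fe^{iS_g}\,\cD\varphi=\Big\langle\Omega_0,\prod_{t\in\tau\Z}\Big(e^{i\phi_a(J_t)}\,e^{-i\tau s(t)V_a}\,e^{-i\tau H_a}\Big)\Omega_0\Big\rangle,\qquad J_t=\sum_{j:\,[t_j]=t}f_j .
\]
Later times stand to the left, and the product runs over any interval containing all $t$ with $s(t)\ne0$ or $J_t\ne0$.
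\end{proposition}

\begin{proof}
Write $S_0(\varphi)=\frac{\tau a}2\langle\varphi,A\varphi\rangle_{\ell^2}$. The operator $A$ is bounded and self-adjoint, with symbol $\frac2{\tau^2}(1-\cos\tau k_0)-\hat\omega(k)^2$. Let $A_R$ be its compression to $R$. For real and finitely supported $\xi$, the normalized Gaussian integral of $e^{i\langle\xi,\varphi\rangle}$ equals
\[
\exp\big(-\tfrac12\langle\xi,G_{R,\epsilon}\xi\rangle\big),\qquad G_{R,\epsilon}=(\tau a)^{-1}(\epsilon-iA_R)^{-1},
\]
and it has modulus at most $1$. As $R$ grows, $A_R\to A$ strongly, so $G_{R,\epsilon}$ converges entrywise to the translation invariant kernel
\[
\frac1{2\pi}\int_{-\pi/a}^{\pi/a}\frac{\tau e^{-i\omega_\epsilon|t|}}{2\sin\tau\omega_\epsilon}\,e^{ikx}\,dk,
\qquad \frac2{\tau^2}(1-\cos\tau\omega_\epsilon)=\hat\omega^2-i\epsilon,\quad\operatorname{Im}\omega_\epsilon<0 .
\]
This is checked by applying $\epsilon-iA$. Since $\tau\omega_a$ stays away from $0$ and $\pi$ for fixed $a,\tau$, the limit as $\epsilon\downarrow0$ is
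\[
G_F(t,x)=\frac1{2\pi}\int_{-\pi/a}^{\pi/a}c_a\,e^{-i\omega_a|t|+ikx}\,dk=\langle u_x,e^{-i|t|\omega_a}u_0\rangle .
\]
The Weyl relations give
\[
\exp\big(-\tfrac12\langle\xi,G_F\xi\rangle\big)=\Big\langle\Omega_0,\prod_t\Big(e^{i\sum_x\xi(t,x)\phi_a(x)}e^{-i\tau H_a}\Big)\Omega_0\Big\rangle .
\]

Now $\chi_\theta Fe^{i(S_g-S_0)}=\prod_tF_{t,\theta}(\varphi(t,\cdot))$, where each factor is a $C_c^\infty$ function of finitely many variables. By Fourier inversion and dominated convergence, the limits in $R$ and $\epsilon$ exist and equal $\langle\Omega_0,\prod_t(F_{t,\theta}(\phi_a)e^{-i\tau H_a})\Omega_0\rangle$. As $\theta\to0$, the operators $F_{t,\theta}(\phi_a)$ are uniformly bounded and converge strongly to $e^{i\phi_a(J_t)}e^{-i\tau s(t)V_a}$.
\end{proof}

The description of a Minkowski lattice integral as a unitary circuit is familiar in physics; see \cite{fs}.

\subsection{Comparison with the continuum}
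The rest of the argument uses only the following properties. We state them abstractly because they will be used again in Section 6.

\medskip
{\bf Assumption (B)} {\it We are given a Gaussian space, Fourier multipliers $\omega\ge m$ and $\omega'\ge0$, real polynomials $V,V'$ of degree $\le p$, real linear fields $\phi'(f_j)$, and numbers $B\ge1$ and $0<\tau\le\delta\le1$, such that:
\begin{itemize}
\item[a)] $\E V=0$, $e^{-V}\in L^r$ for all $r<\infty$, and for all $u>0$
\[
\|V\|\le B,\qquad \E\,e^{-9V/m}\le e^B,\qquad\langle V,(1-e^{-uH_0})V\rangle\le B^2u^{1/2};
\]
\item[b)] for $0\le s\le1$, the bottom $E_s$ of the spectrum of $H_s=H_0+sV$ is a simple isolated eigenvalue, with positive normalized eigenfunction $\Omega_s$;
\item[c)] $|\omega'-\omega|\le B\delta^{1/5}\omega^{6/5}$, $\ \|V'-V\|\le B\delta^{1/5}$, $\ \|\phi'(f_j)-\phi(f_j)\|\le B\delta^{1/5}$.
\end{itemize}}

\begin{proposition}\label{check}
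Under Assumption {\rm(A)}, Assumption {\rm(B)} holds with $\omega'=\omega_a$, $V'=V_a$, $\phi'=\phi_a$, $\delta=a$ and $B=C\ell^2$.
\end{proposition}

\begin{proof}
Part b) is (F3). By H\"older's inequality over the $2\ell$ unit intervals, translation invariance and (F3), we have $\E\,e^{-\sigma V}\le\exp(C(1+\sigma^2\ell^2))$ for $\sigma\ge0$. Also $\E V=0$ and $\|V\|\le C\ell$.

Taylor expansion of \eqref{disp}, with $\tau\hat\omega/2$ bounded away from $1$, gives
\begin{equation}\label{taylor}
|\omega_a-\omega|\le Ca^2\omega^3,\qquad|c_a-(2\omega)^{-1}|\le Ca^2\omega,\qquad c_a\asymp\omega^{-1}
\end{equation}
for $|k|\le\pi/a$, where $a\omega\le C$. This implies the bound on $\omega'-\omega$. Together with Poisson summation, it also gives $\|\phi_a(f)-\phi(f)\|\le C_fa$.

Let $I=[-\ell,\ell)$ and let $\bar x$ be the largest lattice point not exceeding $x$. Put $\psi_0(x)=\phi(x)$ and $\psi_1(x)=\phi_a(\bar x)$, so that $V_a=\int_I\wick{P(\psi_1(x))}\,dx$. If $G_{ij}$ is the covariance of $\psi_i$ and $\psi_j$, and $P(y)=\sum p_ny^n$, then
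\begin{equation}\label{cov}
\|V_a-V\|^2=\sum_np_n^2\,n!\iint_{I^2}\big(G_{00}^n-2G_{01}^n+G_{11}^n\big)\,dx\,dy .
\end{equation}
We claim that, for $2\le r<\infty$,
\begin{equation}\label{claim}
\sup_y\|G_{i1}(\cdot,y)-G_{00}(\cdot,y)\|_{L^r(\R)}\le C_ra^{1/r},\qquad i=0,1.
\end{equation}
By \eqref{taylor}, the Fourier transform in $x$ of $G_{01}-G_{00}$ is bounded by $C\min(a,\omega^{-1})$. Its $L^{r'}$ norm is $O(a^{1/r})$, and the Hausdorff--Young inequality gives the case $i=0$. Next, $G_{11}(x,y)=K(\bar x-\bar y)$, where $K$ is the inverse Fourier transform of $c_a\mathbf 1_{|k|\le\pi/a}$. The same argument applies to $K(x-\bar y)-G_{00}(x,y)$. Replacing $x$ by $\bar x$ costs at most $a\|K'\|_{L^r}\le C_ra^{1/r}$. This proves \eqref{claim}.

Since $G_{00}(\cdot,y)\in L^r$ for all $r<\infty$, \eqref{claim} bounds each $G_{ij}(\cdot,y)$ in these spaces. The Cauchy--Schwarz inequality in $x$ then shows that \eqref{cov} is at most $C\ell^2a^{1/2}$. Hence $\|V_a-V\|\le C\ell a^{1/4}$.

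Finally,
\[
\langle V,(1-e^{-uH_0})V\rangle=\sum_np_n^2\,n!\iint_{I^2}(G_{00}^n-G_u^n)\,dx\,dy,
\]
where $G_u$ has Fourier transform $e^{-u\omega}/2\omega$. The difference of the two Fourier transforms is at most $\min(u,\omega^{-1})$, with $L^2$ norm $O(u^{1/2})$. The same argument gives the bound $C\ell^2u^{1/2}$.
\end{proof}

\section{The time step: $L^p$ analysis}

In this section Assumption (B) is in force. We write
\[
\hH_s=H_s-E_s,\qquad H'=d\Gamma(\omega'),\qquad U_s=e^{-i\tau sV'}e^{-i\tau H'},\qquad0\le s\le1 .
\]
The letter $q$ denotes exponents which depend only on $p$ and may increase from line to line. Constants $C$ are independent of $B,\delta,\tau,s$.

\begin{lemma}\label{low}
We have $-mB/8\le E_s\le0$. Let $\Lambda\ge\max(B,m)$, and let $\Psi$ be a unit vector in the spectral subspace $\{\hH_s\le\Lambda\}$. Then:
\begin{itemize}
\item[(i)] $\|\Psi\|_{2+m/(4\Lambda)}\le C$;
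\item[(ii)] $\|W\Psi\|\le C_n\Lambda^{n/2}\|W\|$ for every polynomial $W$ of degree $\le n$;
\item[(iii)] $\Psi\in D(H_0^{6/5})\cap D(V)$ and $\|H_0^{6/5}\Psi\|\le C\Lambda^q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<u\le1/m$ and $r=1+mu/8$. The conjugate exponent satisfies $r'u\le9/m$ and $1/r'\le mu/8$. By Jensen's inequality and stationarity,
\[
\E\exp\Big(-r's\int_0^uV(X_v)\,dv\Big)\le\E\,e^{-r'usV}\le e^B .
\]
With $\rho$ as in (F1) we have $\rho\le2-mu/2$, hence $r\rho\le2-mu/4$. Apply H\"older's inequality in (F2), and then (F1) to $|G_1|^r$ and $|G_2|^r$. We get
\[
|\langle G_2,e^{-uH_s}G_1\rangle|\le e^{Bmu/8}\,\|G_1\|_{2-mu/4}\,\|G_2\|_{2-mu/4}.
\]
By duality,
\begin{equation}\label{hyper}
\|e^{-uH_s}G\|_{2+mu/4}\le e^{Bmu/8}\|G\| .
\end{equation}
This gives $E_s\ge-mB/8$, while $E_s\le\langle1,H_s1\rangle=0$. Take $u=1/\Lambda$ and $G=e^{H_s/\Lambda}\Psi$, which has norm at most $e$. Then \eqref{hyper} is (i).

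Put $\varepsilon=m/(4\Lambda)$. H\"older's inequality gives $\|W\Psi\|\le\|W\|_{2+4/\varepsilon}\|\Psi\|_{2+\varepsilon}$, and (ii) follows from (i) and (F1).

In particular $\Psi\in D(V)$. The polynomials in $D(H_0)$ form a core for $H_0$ and lie in $D(V)$. Testing against them shows that $\Psi\in D(H_0)$, with
\begin{equation}\label{h0}
H_0\Psi=H_s\Psi-sV\Psi,\qquad\|H_0\Psi\|\le C\Lambda^q .
\end{equation}
The vector $H_s\Psi$ lies in the same spectral subspace and has norm at most $C\Lambda$, so \eqref{h0} applies to it as well. For (iii) it therefore suffices to bound $H_0^{1/5}V\Psi$.

Write $\Delta G=G(X_u)-G(X_0)$, so that
\[
\|\Delta G\|^2=2\langle G,(1-e^{-uH_0})G\rangle .
\]
Let $r_1=2+\varepsilon/3$ and $r_2=2+12/\varepsilon$, so that $1/r_1+1/r_2=1/2$. Then
\[
\|\Delta(V\Psi)\|\le\|\Delta V\|_{r_2}\|\Psi\|_{r_1}+\|V\|_{r_2}\|\Delta\Psi\|_{r_1}.
\]
Since $\Delta V$ is a Gaussian polynomial of degree $\le p$, (F1) and Assumption (B) give $\|\Delta V\|_{r_2}\le C\Lambda^qu^{1/4}$ and $\|V\|_{r_2}\le C\Lambda^q$. By interpolation, (i) and \eqref{h0},
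\[
\|\Delta\Psi\|_{r_1}\le\|\Delta\Psi\|^{1/2}\|\Delta\Psi\|_{2+\varepsilon}^{1/2}\le C\big(u\|H_0\Psi\|\big)^{1/4}\le C\Lambda^qu^{1/4}.
\]
Thus $\langle V\Psi,(1-e^{-uH_0})V\Psi\rangle\le C\Lambda^q\min(1,u^{1/2})$. Integrate this against $u^{-7/5}du$. Since $x^{2/5}=c\int_0^\infty(1-e^{-ux})u^{-7/5}du$, we obtain $\|H_0^{1/5}V\Psi\|\le C\Lambda^q$.
\end{proof}

A general vector splits into pieces in the spectral subspaces with $\Lambda=2^j\max(B,m)$, $j\ge0$. Summing over $j$, we see that $D(\hH_s^q)\subset D(H_0)\cap D(V)$ and
\begin{equation}\label{vbound}
\|V(1+\hH_s)^{-q}\|\le CB^q .
\end{equation}

\begin{proposition}\label{step}
For $\Psi\in D(\hH_s^q)$ and every integer $n\ge0$,
\[
\|(U_s^n-e^{-in\tau H_s})\Psi\|\le C\,n\tau\,\delta^{1/5}B^q\,\|(1+\hH_s)^q\Psi\| .
\]
\end{proposition}

\begin{proof}
The operator $U_s$ is unitary, and $e^{-i\tau H_s}$ preserves the norm on the right. By telescoping it suffices to treat $n=1$. By the dyadic splitting it suffices to prove the bound $C\tau\delta^{1/5}\Lambda^q$ for $\Psi$ as in Lemma \ref{low}. Since $\|(e^{-i\tau H_s}-1+i\tau H_s)\Psi\|\le C\tau^2\Lambda^2$, it remains to estimate the three terms in
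\begin{align*}
(U_s-1+i\tau H_s)\Psi={}&e^{-i\tau sV'}\big(e^{-i\tau H'}-1+i\tau H_0\big)\Psi\\
&+\big(e^{-i\tau sV'}-1+i\tau sV\big)\Psi-i\tau\big(e^{-i\tau sV'}-1\big)H_0\Psi .
\end{align*}

On each particle sector, $H_0$ and $H'$ are the multipliers $e=\sum\omega(k_i)$ and $e'=\sum\omega'(k_i)$, and $|e'-e|\le B\delta^{1/5}e^{6/5}$. Therefore
\[
|\exp(-i\tau e')-1+i\tau e|\le\tau|e'-e|+2(\tau e)^{6/5}\le3B\tau\delta^{1/5}e^{6/5},
\]
and Lemma \ref{low}(iii) bounds the first term. The second term has norm at most $\tau\|(V'-V)\Psi\|+\tau^2\|V^2\Psi\|$. By \eqref{h0}, the third has norm at most $\tau^2(\|V'H_s\Psi\|+\|V'V\Psi\|)$. Both are bounded by Lemma \ref{low}(ii), since $\|V^2\|+\|V'V\|\le CB^2$ by (F1).
\end{proof}

The next statement trades part of the rate for a smaller loss.

\begin{proposition}\label{form}
Let $\Psi\in D(\hH_1^{1/2})$ and $\|\Psi\|_+=\|(1+\hH_1)^{1/2}\Psi\|$. If $n\geq0$ and $|n\tau-t|\le\tau$, then
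\begin{align*}
\|(U_1^n-e^{-itH_1})\Psi\|&\le C(1+|t|)B^q\delta^{1/q}\|\Psi\|_+,\\
\|(e^{i\phi'(f_j)}-e^{i\phi(f_j)})\Psi\|&\le CB^q\delta^{1/q}\|\Psi\|_+ .
\end{align*}
\end{proposition}

\begin{proof}
The part of $\Psi$ in $\{\hH_1>\Lambda\}$ has norm at most $\Lambda^{-1/2}\|\Psi\|_+$. On the remaining part, Proposition \ref{step} gives the bound $C(1+|t|)\delta^{1/5}\Lambda^q\|\Psi\|$ for the first difference; changing $n\tau$ into $t$ costs only $C\tau\Lambda\|\Psi\|$. Lemma \ref{low}(ii), with $W=\phi'(f_j)-\phi(f_j)$, gives the bound $C\delta^{1/5}\Lambda^q\|\Psi\|$ for the second. Now choose $\Lambda=\max(B,m)\,\delta^{-1/(10q)}$.
\end{proof}

We finally need an adiabatic theorem for the discrete evolution. We follow Kato's corrector method \cite{kato}. The corrector is smoothed, because $V$ is not relatively bounded with respect to $H_0$. Let $\gamma$ be defined from the gaps of the operators $H_s$ as in the introduction, and put $T=\delta^{-1/10}$ and $s(t)=h(t/T)$.

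\begin{proposition}\label{adiab}
We have $\gamma>0$. Let $t'<t''$ be points of $\tau\Z$ with $t''-t'\le CT$ and $\dot s(t')=\dot s(t'')=0$. Then, for some real $\vartheta$,
\[
\big\|U_{s(t''-\tau)}\cdots U_{s(t'+\tau)}U_{s(t')}\,\Omega_{s(t')}-e^{i\vartheta}\,\Omega_{s(t'')}\big\|\le C(B/\gamma)^q\delta^{1/q}.
\]
\end{proposition}

\begin{proof}
\emph{Dependence on $s$.} By \eqref{vbound}, $\|V\Omega_s\|\le CB^q$ and $\|Ve^{-u\hH_s}\|\le CB^q(1+u^{-q})$. The variational principle gives $|E_s-E_\sigma|\le CB^q|s-\sigma|$. Duhamel's formula reads
\[
e^{-u\hH_s}-e^{-u\hH_\sigma}=-\int_0^ue^{-(u-v)\hH_s}\big[(s-\sigma)V-E_s+E_\sigma\big]e^{-v\hH_\sigma}\,dv .
\]
One of the times $v$ and $u-v$ is at least $u/2$, so
\begin{equation}\label{lip}
\|e^{-u\hH_s}-e^{-u\hH_\sigma}\|\le CB^q\,u(1+u^{-q})\,|s-\sigma| .
\end{equation}
In particular the gap is continuous in $s$, and $\gamma>0$. In the rest of the proof, $\lesssim$ and $O(\cdot)$ hide a factor $C(B/\gamma)^q$.

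Let $Q_s$ be the projection onto $\Omega_s^\perp$. The identity
\begin{equation}\label{pert}
\hH_s\Omega_\sigma=\big[(s-\sigma)V+E_\sigma-E_s\big]\Omega_\sigma
\end{equation}
shows that $\|Q_s\Omega_\sigma\|\lesssim|s-\sigma|$. Since $\langle\Omega_s,\Omega_\sigma\rangle\ge0$, also $\|\Omega_\sigma-\Omega_s\|\lesssim|s-\sigma|$. So $\Omega_s$ is Lipschitz and almost everywhere differentiable, with derivative orthogonal to $\Omega_s$. Divide \eqref{pert} by $\sigma-s$, and use that $V\Omega_\sigma\to V\Omega_s$ weakly as $\sigma\to s$. We find
\[
\partial_s\Omega_s=\hH_s^{-1}\xi_s,\qquad\xi_s=-Q_sV\Omega_s=\big(\langle\Omega_s,V\Omega_s\rangle-V\big)\Omega_s .
\]

\emph{The corrector.} For $0<\eta\le1$ define
\[
\Xi_s=\int_\eta^{1/\eta}u\,e^{-u\hH_s}\xi_s\,du .
\]
For $x\ge\gamma$ we have
\[
0\le\frac1x-x\int_\eta^{1/\eta}ue^{-ux}\,du\le\eta+\frac1x\Big(1+\frac x\eta\Big)e^{-x/\eta}\le\frac{3\eta}{\gamma^2}.
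\]
Hence, for almost every $s$,
\begin{equation}\label{corr}
\|\hH_s\Xi_s-\partial_s\Omega_s\|\lesssim\eta .
\end{equation}
For $\eta\le u\le1/\eta$, the vector $e^{-u\hH_s}\xi_s$ is Lipschitz in $s$ with constant $O(\eta^{-q})$. This follows from \eqref{lip}, the bound on $e^{-u\hH_s}V$ and the Lipschitz continuity of $\Omega_s$. The same is then true of $\Xi_s$ and, after an integration by parts in $u$, of $\hH_s\Xi_s$. Also $\|(1+\hH_s)^q\Xi_s\|$ is bounded by a power of $B/(\gamma\eta)$.

\emph{One step.} Put $\Phi(t)=\Omega_{s(t)}+i\dot s(t)\,\Xi_{s(t)}$, and recall that $|\dot s|\le C/T$ and $|\ddot s|\le C/T^2$. With $s=s(t)$, Proposition \ref{step} gives
\begin{align*}
e^{i\tau E_s}U_s\Phi(t)&=(1-i\tau\hH_s)\Phi(t)+O(\tau\delta^{1/5}\eta^{-q})\\
&=\Phi(t)+\tau\dot s\,\hH_s\Xi_s+O(\tau\delta^{1/5}\eta^{-q}).
\end{align*}
On the other hand, \eqref{corr} and the Lipschitz bounds give
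\[
\Phi(t+\tau)=\Phi(t)+\tau\dot s\,\hH_s\Xi_s+O\big(\tau\eta T^{-1}+\tau\eta^{-q}T^{-2}\big).
\]
There are at most $CT/\tau$ steps, all unitary, and $\Phi(t)=\Omega_{s(t)}$ at $t=t'$ and $t=t''$. The total error is therefore
\[
O\big(\eta+\eta^{-q}(T^{-1}+T\delta^{1/5})\big)=O\big(\eta+\eta^{-q}\delta^{1/10}\big).
\]
Choose $\eta=\delta^{1/(10(q+1))}$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{rate}}
By Proposition \ref{check}, the results of Section 4 apply with $\delta=a$, $B=C\ell^2$ and $H_1=H$. Set
\begin{align*}
\mathcal M_a&=e^{i\phi_a(f_N)}U_1^{([t_N]-[t_{N-1}])/\tau}\cdots U_1^{([t_2]-[t_1])/\tau}e^{i\phi_a(f_1)},\\
\mathcal M&=e^{i\phi(f_N)}e^{-i(t_N-t_{N-1})H}\cdots e^{-i(t_2-t_1)H}e^{i\phi(f_1)}=e^{-it_NH}\mathcal Fe^{it_1H}.
\end{align*}
By \eqref{weyl}, each factor of $\mathcal M$ is bounded for the norm $\|\cdot\|_+$, uniformly in $\ell$. Replace the factors of $\mathcal M_a$ by those of $\mathcal M$ one at a time, starting from the right. Each difference then acts on a vector produced by continuum factors, and is followed only by unitary operators. Proposition \ref{form} gives
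\begin{equation}\label{mid}
\|(\mathcal M_a-\mathcal M)\Psi\|\le CB^q\delta^{1/q}\|\Psi\|_+ .
\end{equation}

In case a), Proposition \ref{oper} shows that the integral equals
\[
\big\langle\Omega_0,U_1^{([T]-[t_N])/\tau}\,\mathcal M_a\,U_1^{[t_1]/\tau}\,\Omega_0\big\rangle .
\]
We have $\|\Omega_0\|_+^2=1-E_1\le CB$. The same telescoping, with the two extra factors, proves a).

In case b) we may assume that $a$ is so small that $s(t)=h(a^{1/10}t)$ equals $1$ on $[t_1-2,t_N+2]$. By Proposition \ref{oper}, the numerator of $\mathcal I_{a,\ell}$ is
\[
\langle\Omega_0,\mathcal U_+\mathcal M_a\,\mathcal U_-\Omega_0\rangle .
\]
Here $\mathcal U_-$ is the product of the $U_{s(t)}$ with $t\le[t_1]$, and $\mathcal U_+$ is the product of those with $t>[t_N]$, both taken over an interval slightly larger than the support of $s$. Put $\varepsilon=(B/\gamma)^q\delta^{1/q}$. By Proposition \ref{adiab} and unitarity, there are real numbers $\vartheta_\pm$ with
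\[
\|\mathcal U_-\Omega_0-e^{i\vartheta_-}\Omega_1\|+\|\mathcal U_+^*\Omega_0-e^{-i\vartheta_+}\Omega_1\|\le C\varepsilon .
\]
Using \eqref{mid} with $\Psi=\Omega_1$, we see that the numerator equals
\[
e^{i(\vartheta_++\vartheta_--(t_N-t_1)E_1)}\,\langle\Omega_1,\mathcal F\,\Omega_1\rangle
\]
up to an error $C\varepsilon$. The denominator is the case $f_1=\dots=f_N=0$, with the same operators $\mathcal U_\pm$. It therefore equals the same phase factor, up to an error $C\varepsilon$. Taking the quotient proves b). \qed

\subsection{The infinite volume limit}
For $z\in\mathbb C^{N-1}$ with $\operatorname{Re}z_j\ge0$ define
\begin{equation}\label{tz}
\cT(z)=\big\langle\Omega_1,e^{i\phi(f_N)}e^{-z_{N-1}\hH_1}\cdots e^{-z_1\hH_1}e^{i\phi(f_1)}\Omega_1\big\rangle .
\end{equation}
At $z_j=i(t_{j+1}-t_j)$ this is $\langle\Omega_1,\mathcal F\,\Omega_1\rangle$. For real $z_j$ it is the characteristic functional of the Euclidean measure, evaluated on sharp-time fields.

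\begin{proposition}\label{wickrot}
Consider a sequence of Hamiltonians which satisfy \eqref{weyl} and have ground states, with $\|f_j\|_{L^2}$ bounded along the sequence. Let $\cT_n$ be the corresponding functions \eqref{tz}. The following are equivalent:
\begin{itemize}
\item[(i)] $\cT_n(z)$ converges for all $z\in\R_+^{N-1}$;
\item[(ii)] $\cT_n(z)$ converges for all $z\in(i\R_+)^{N-1}$.
\end{itemize}
In that case the two limits are restrictions of one function, continuous for $\operatorname{Re}z_j\ge0$ and holomorphic in the interior.
\end{proposition}

\begin{proof}
The functions $\cT_n$ are bounded by $1$ and holomorphic in the interior. For $\operatorname{Re}z,\operatorname{Re}z'\ge0$, the spectral theorem gives
\[
\|(e^{-z\hH}-e^{-z'\hH})\Psi\|\le2|z-z'|^{1/2}\|\hH^{1/2}\Psi\| .
\]
By \eqref{weyl}, the $\cT_n$ are uniformly H\"older continuous up to the boundary. Every subsequence thus has a further subsequence which converges locally uniformly on the closed domain. A limit is determined by its values on $\R_+^{N-1}$. It is also determined by its values on $(i\R_+)^{N-1}$, by Schwarz reflection in each variable.
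\end{proof}

\subsection{Proof of Theorem \ref{main}}
By (F4), applied to the couplings $s\lambda$, the number $\gamma$ is bounded below uniformly in $\ell$. Take $\alpha<q^{-2}$, with $q$ as in Theorem \ref{rate}. Part b) of that theorem gives $\mathcal I_{a,\ell}-\langle\Omega_1,\mathcal F\,\Omega_1\rangle\to0$.

It remains to find the limit of the second term. Let $\Phi(u,f)$ denote the Euclidean field at time $u$. By \eqref{weyl},
\[
\int\Big(1-\cos\big(y\Phi(u,f)-y\Phi(u',f)\big)\Big)\,d\nu_\ell\le\tfrac12y^2|u-u'|\,\|f\|_{L^2}^2 .
\]
Letting $y\to0$, we get $\int|\Phi(u,f)-\Phi(u',f)|^2d\nu_\ell\le|u-u'|\,\|f\|^2_{L^2}$. So sharp-time fields are $L^2$ limits of time-smeared fields, uniformly in $\ell$. The weak convergence in (F4) then implies that, for real $z$, the function \eqref{tz} converges to the same expression formed with the vacuum, field and Hamiltonian of the infinite volume theory. That expression is itself continuous for $\operatorname{Re}z_j\ge0$ and holomorphic in the interior. By Proposition \ref{wickrot}, the convergence also holds at $z_j=i(t_{j+1}-t_j)$. \qed

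\section{The case of higher dimensions}

Let space be the periodic lattice $(a\Z/2\ell\Z)^d$, with $d\ge1$ and $f_j\in C_c^\infty(\R^d)$. In the action, replace the factor $\tau a$ by $\tau a^d$, and replace $\wick P$ by a real polynomial $P_a$ of even degree $p$. We assume that the coefficients of $P_a$ are at most $a^{-K}$ in modulus, and that the leading one is at least $a^K$, for a fixed $K$. This allows all the usual counterterms in the potential. Let $\mathcal I$ be the normalized Feynman integral \eqref{g}, now with $g(t,x)=h(\tau^{1/10}t)$.

We compare $\mathcal I$ with the lattice Hamiltonian in continuous time,
\[
H_s=a^d\sum_x\Big(\tfrac12\pi(x)^2+\tfrac12|\nabla\phi(x)|^2+\tfrac{m^2}2\phi(x)^2+sP_a(\phi(x))\Big)+\text{const}.
\]
We define $\gamma$ and $\cT$ from these operators as before.

\begin{theorem}\label{higher}
There is $q$, depending only on $d,K,p$, with the following property. Take any sequence of such models with $a\to0$ and $\tau\le(\gamma a/\ell)^q$. Then the Feynman integrals $\mathcal I$ converge for all $t_1\le\dots\le t_N$ if and only if the Euclidean functionals $\cT(z)$ converge for all $z\in\R_+^{N-1}$. In that case $\lim\mathcal I$ is the boundary value, at $z_j=i(t_{j+1}-t_j)$, of the holomorphic continuation of $\lim\cT$.
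\end{theorem}

\begin{proof}
Let $\hat\omega^2=m^2+4a^{-2}\sum_i\sin^2(ak_i/2)$, and define $\omega_a$ and $c_a$ by \eqref{disp}. Proposition \ref{oper} holds with sums over momenta in place of integrals.

In Assumption (B) take $\omega=\hat\omega$, $\omega'=\omega_a$, $\phi'=\phi_a$ and $\delta=\tau$. Let $V$ and $V'$ be the interactions formed with $\phi$ and $\phi_a$, minus the mean of the former. This constant cancels in $\mathcal I$.

Part b) of the assumption holds because $H_s$ is a Schr\"odinger operator in finitely many variables with a confining potential. Next, $\|V\|$, $-\inf V$ and $\sup\hat\omega$ are bounded by powers of $\ell/a$, and $\langle V,H_0V\rangle\le p\sup\hat\omega\,\|V\|^2$. This gives part a), with $B$ a power of $\ell/a$. Finally $|\omega_a-\hat\omega|\le C\tau^2\hat\omega^3$ and $|c_a-(2\hat\omega)^{-1}|\le C\tau^2\hat\omega$, which gives part c).

The proof of Theorem \ref{rate}\,b) now shows that $\mathcal I-\cT(i(t_2-t_1),\dots,i(t_N-t_{N-1}))\to0$ if $q$ is large. The estimate \eqref{weyl} holds on the lattice, with $\|f\|^2_{L^2}=a^d\sum f(x)^2$. So Proposition \ref{wickrot} applies.
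\end{proof}

Thus, in every dimension, existence of the real-time limit is equivalent to existence of the Euclidean one. Theorem \ref{higher} does not construct the latter. Unlike Theorem \ref{main}, it also requires a time step much smaller than the lattice spacing.

\section{Concluding remarks}

\subsection{Sharpness of the results}
We have used bounded functions of the field throughout. The next result shows that the discrete evolution cannot be controlled through moments. It is a quantum counterpart of the divergence of the explicit Euler scheme for stochastic equations with superlinear drift \cite{hjk}.

\begin{proposition}
Suppose Assumption {\rm(A)} holds. Fix $\ell$, $t>0$ and a nonzero real $f\in C_c^\infty(-\ell,\ell)$, and let $n=[t]/\tau$. As $a\to0$, the law of $\phi_a(f)$ in the state $U_1^n\Omega_0$ converges weakly to the law of $\phi(f)$ in the state $e^{-itH}\Omega_0$, which has finite variance. Nevertheless,
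\[
\|\phi_a(f)\,U_1^n\,\Omega_0\|\longrightarrow\infty .
\]
\end{proposition}

\begin{proof}
Proposition \ref{form} gives the convergence of the characteristic functions. The limit has finite variance by Lemma \ref{low}(ii) and the dyadic splitting, because $\Omega_0\in D(H)$.

Put $\Phi_n(x)=U_1^{-n}\phi_a(x)U_1^n$. We work on the vectors which lie in the domain of every polynomial in the free lattice fields $e^{ij\tau H_a}\phi_a(x)e^{-ij\tau H_a}$. This space contains $\Omega_0$ and is preserved by $U_1^{\pm1}$. From \eqref{disp} we get $[\Phi_1(x),\Phi_0(y)]=-i(\tau/a)\delta_{xy}$, and hence the lattice field equation
\[
\Phi_{n+1}-2\Phi_n+\Phi_{n-1}=\tau^2\big(\Delta_a\Phi_n-m^2\Phi_n-\mathbf 1_{[-\ell,\ell)}\wick{P'(\Phi_n)}\big),
\]
where $\Delta_a$ is the lattice Laplacian. Both $\Phi_0$ and $\Phi_1$ are free fields. By induction, for $x\in[-\ell,\ell)$,
\[
\Phi_n(x)=b_n\Phi_1(x)^D+\text{terms of lower degree},\qquad D=(p-1)^{n-1}.
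\]
Here $b_1=1$ and $b_{n+1}=-c_0\tau^2b_n^{p-1}$, where $c_0$ is the leading coefficient of $P'$. In particular $|b_n|\ge(c_0\tau^2)^D$ for small $\tau$.

Keeping only the $D$-particle component, we obtain
\[
\|\phi_a(f)U_1^n\Omega_0\|^2\ge D!\,b_n^2\,a^2\sum_{x,y}f(x)f(y)K(x-y)^D,
\]
with $K$ as in the proof of Proposition \ref{check}. The matrix $K(x-y)$ on $a\Z$ has symbol $c_a/a\ge c>0$. By the Schur product theorem, its $D$-th entrywise power is at least $c^D$ times the identity. The right-hand side is therefore at least $c\,\tau\,D!\,(c\tau^4)^D$, for another $c>0$. This tends to infinity, because $D!\ge(D/e)^D$ and $D$ grows exponentially in $1/\tau$.
\end{proof}

\subsection{The restriction on the time step}
The condition $\tau\le\kappa a$ with $\kappa<1$ is the strict stability condition for the lattice Klein--Gordon equation. For $\tau\ge a$ the frequency $\omega_a$ is not real near $k=\pi/a$. Proposition \ref{oper} then breaks down, and we make no claim about convergence. We have not tried to optimize the exponents $1/5$, $1/10$ and $q$. Whether a time step comparable to the lattice spacing is admissible in two space dimensions is left open.

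\end{document}
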